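\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Dp-minimal rings with zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
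\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-star}{Theorem}
\newtheorem*{proposition-star}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\begin{document}
\maketitle

\begin{abstract}
We extend the classification of dp-minimal integral domains, due to d'Elb\'ee, Halevi and Johnson, to all rings in which every ideal of finite index contains an element with finite annihilator. This class includes all Noetherian rings, all torsion-free rings, and all local rings with infinite residue field. Up to elementary equivalence and explicit finite modifications, its dp-minimal members are the infinite quotients of dp-minimal valuation rings. An arbitrary dp-minimal commutative ring has the same structure modulo a suitable annihilator. We show that this loss is unavoidable, and that classifying the remaining rings would entail classifying all dp-minimal commutative non-associative $\Ff_p$-algebras.
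\end{abstract}

\section{Introduction}
A ring is dp-minimal if it has dp-rank $1$. Rings are commutative and unital until Section~\ref{S:noncomm}. Johnson \cite{J-dpmin} classified the dp-minimal fields and valuation rings. Following work in \cite{dEH,J-noeth}, d'Elb\'ee, Halevi and Johnson \cite{dEHJ} proved that an infinite integral domain is dp-minimal exactly when it is the preimage, in a dp-minimal valuation ring $\Oo$, of a finite subring of a quotient $\Oo/I$. They also raised the problem of describing dp-minimal rings with zero divisors. They showed that such a ring is the product of a finite ring and a henselian local ring whose primes form a chain \cite[Proposition~7.1]{dEHJ}. Quotients of valuation rings provide examples, used recently in \cite{dEDT}.

In this paper we extend the classification to rings with zero divisors. A \emph{chain ring} is a ring whose ideals are linearly ordered by inclusion. Call a ring \emph{non-degenerate} if every ideal of finite index contains an element with finite annihilator. Integral domains are non-degenerate. So are Noetherian rings, rings with torsion-free additive group, algebras over infinite fields, and local rings with infinite residue field (Remark~\ref{R:nondeg}).

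\begin{theorem-star}
An infinite non-degenerate ring $R$ is dp-minimal if and only if there is a dp-minimal chain ring $V$ for which one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] For some ideal $I \subseteq V$ and some finite ring $B$, the ring $R$ is isomorphic to the preimage in $V\times B$ of a finite subring of $(V/I)\times B$.
\item[\textup{(II)}] $V$ has finite residue field, and there is a homomorphism $R\to V$ with finite kernel and with image of finite index.
\end{enumerate}
The ring $V$, the ideal $I$ and the map $R\to V$ can be taken definable in $R$. Furthermore, an infinite chain ring is dp-minimal if and only if it is elementarily equivalent to a quotient of a dp-minimal valuation ring.
\end{theorem-star}

The dp-minimal valuation rings are listed in Fact~\ref{F:val}. The ``if'' directions are proved in Section~\ref{S:construct}. The substance is in the converses, Theorems~\ref{T:chain} and~\ref{T:main}. The last assertion is phrased in terms of elementary equivalence; in this connection, recall that a chain ring need not be isomorphic to a quotient of any valuation ring \cite{FS}. When $R$ is a domain, the ring $V$ that we construct is a valuation ring of $\Frac(R)$, and we recover the main theorem of \cite{dEHJ}. We do not use that theorem, and in fact obtain a short proof of it (Remark~\ref{R:domains}).

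\begin{example}
The chain rings $\Cc[t]/(t^n)$ are dp-minimal, being quotients of $\Cc[[t]]$. So is any non-principal ultraproduct of the rings $\Zz/p^n\Zz$, for fixed $p$. In contrast, $\Ff_p^{\mathrm{alg}}[t]/(t^2)$ is not dp-minimal, by the intrinsic criterion in Theorem~\ref{T:chain}.
\end{example}

\begin{example}
Let $K=\Qq_3(\sqrt{-1})$, let $\Oo$ be its valuation ring, and let $D=\Zz+3\Oo$. Form the rings $R=D\oplus K/D$ and $V=\Oo\oplus K/\Oo$, in which the second summand is an ideal of square zero. Then $V$ is a quotient of the dp-minimal valuation ring $\Oo+tK[[t]]$, and $R$ is dp-minimal by (II). The kernel $\Oo/D$ lies inside the divisible group $K/D$, so no finite quotient of $R$ detects it.
\end{example}

The classification is deduced from a result about all dp-minimal rings.

\begin{theorem-star}[Theorem~\ref{T:structure} and Corollary~\ref{C:quotient}]
Every dp-minimal ring $R$ has an ideal $Q_0$ of finite index with the following property. For each $b\in Q_0$ there is a definable homomorphism $\rho$ from $R$ to a finite or dp-minimal chain ring $V$, such that $b^7\ker\rho=0$ and $\rho(R)$ contains an ideal of $V$ with finite index. In particular, $R/\Ann(b^7)$ is finite or elementarily equivalent to a quotient of a dp-minimal domain.
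\end{theorem-star}

We make no claim that the exponent $7$ is optimal. One would most like to dispense with the annihilator altogether, and so drop non-degeneracy from the classification. This turns out to be impossible (Corollary~\ref{C:nonstandard}). We do not classify the degenerate dp-minimal rings, and the next result shows what such a classification would have to contain.

\begin{proposition-star}[Proposition~\ref{P:wild}]
Let $\cG$ be an infinite $\Ff_p$-vector space with a symmetric bilinear operation and finitely many linear operators. There is a local ring $(R,\mm)$ with $\mm^3=0$ which interprets $\cG$, and which is dp-minimal if and only if $\cG$ is.
\end{proposition-star}

Commutativity, on the other hand, can be dropped. The classification holds for non-degenerate associative rings, provided $B$ is allowed to be non-commutative (Theorem~\ref{T:noncomm}).

\subsection{Sketch of the proof}
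As in \cite{dEH,dEHJ}, the starting point is that any two definable subgroups of a dp-minimal abelian group are comparable up to finite index. We keep track of the numerical indices. Together with the Baldwin--Saxl theorem, this shows that a definable subring of a dp-minimal chain ring contains, with finite index, an ideal of an intermediate chain ring (Proposition~\ref{P:subring}). For domains nothing more is needed.

Zero divisors cause two further problems. The first is that there is no fraction field in which to look for $V$. In Section~\ref{S:main} we build a chain ring of formal fractions $x/b$, where $xR$ is contained in $bR$ up to finite index. It lives in the Shelah expansion, but Proposition~\ref{P:subring} lets us cut it down to a definable ring. If $R$ is non-degenerate, the resulting map $R\to V$ has finite kernel. We then get (I) or (II) according as the residue field of $V$ is infinite or finite.

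The second problem, treated in Section~\ref{S:chain}, is to cover $V$ by a valuation ring. In characteristic $0$ we use Hironaka's principalization theorem, followed by a deformation argument resting on a theorem of Gabber and Ramero. In positive characteristic we use tilting. Related ideas appear in work of Kelly \cite{Kelly}, who connects chain rings with smooth blow-ups and treats chain $\Ff_p$-algebras with surjective Frobenius. Finally, saturation allows us to choose the cover to be dp-minimal.

\section{Preliminaries}\label{S:pre}
\subsection{Notation}
We refer to \cite{Simon} for NIP and dp-rank. As in \cite{dEHJ}, dp-minimal structures are infinite, so ``dp-rank at most $1$'' means finite or dp-minimal. This condition passes to definable subsets, definable images and finite unions. A product of two infinite sets has dp-rank at least $2$.

``Definable'' allows parameters and quotients by definable equivalence relations. The Shelah expansion $M^{Sh}$ of an NIP structure $M$ names all externally definable sets, and passing to it does not change dp-ranks \cite[Fact~3.1]{dEHJ}. An initial segment of a definable total preorder is externally definable, as one sees by realizing its cut. In particular, every ideal of a chain ring is externally definable.

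Ideals may be improper, and the zero ring counts as a chain ring. A valuation ring is a chain ring which is a domain, possibly a field.

\begin{remark}\label{R:nondeg}
We check the examples of non-degenerate rings given in the introduction. Let $Q$ be an ideal of finite index $m$ in an infinite ring $R$; we need $b\in Q$ with $\Ann(b)$ finite. If $R$ is a domain, take any non-zero $b\in Q$. If $(R,+)$ is torsion-free, take $b=m$. If all maximal ideals have infinite index, take $b=1$. If $R$ is Noetherian, then $Z=\bigcup_n\Ann(Q^n)$ is a finitely generated module over some finite ring $R/Q^n$, so it is finite. No associated prime of $R/Z$ contains $Q$, and prime avoidance gives $b\in Q$ with $\Ann(b)\subseteq Z$.
\end{remark}

\subsection{Dp-minimal groups and rings}
For subgroups $A,B$ of an abelian group, write $A\lesssim B$ if $A/(A\cap B)$ is finite.

\begin{fact}\label{F:groups}
Let $G$ be a definable abelian group in an NIP structure.
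\begin{enumerate}
\item If $G$ has dp-rank at most $1$ and $A,B$ are definable subgroups, then $A\lesssim B$ or $B\lesssim A$. Hence one of $A,B$ has finite index in $A+B$.
\item \textup{(Baldwin--Saxl)} An intersection of uniformly definable subgroups of $G$, each of index at most $n$, is the intersection of finitely many of them.
\end{enumerate}
\end{fact}
See \cite[Proposition~4.5]{CKS} or \cite[Fact~4.13]{dEHJ} for (1), and \cite[Theorem~2.13]{Simon} for (2). By (2), every definable additive subgroup of finite index in an NIP ring contains a $\emptyset$-definable ideal of finite index. Such a subgroup is therefore definable over any elementary substructure. For a sufficiently saturated NIP ring $R$, we write $R^0$ for the intersection of these subgroups. It is a type-definable ideal.

\begin{fact}[{\cite[Proposition~7.1(1)]{dEHJ}}]\label{F:local}
A non-zero ring of dp-rank at most $1$ with no idempotents other than $0$ and $1$ is local.
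\end{fact}

\begin{fact}[{\cite[Theorems~1.5, 1.6]{J-dpmin}, \cite[Proposition~5.1]{JSW}; see \cite[Section~2.2]{dEHJ}}]\label{F:val}
Let $\Oo$ be an infinite valuation ring, with residue field $k$ and valuation $v:K^\times\to\Gamma$. Then $\Oo$ is dp-minimal exactly when all of the following hold.
\begin{enumerate}
\item $k$ is finite or dp-minimal, and $\Gamma/n\Gamma$ is finite for every $n\geq1$.
\item $v$ is henselian and defectless.
\item Suppose $k$ has characteristic $p>0$. If $k$ is finite, then $K$ has characteristic $0$ and $[-v(p),v(p)]$ is finite. If $k$ is infinite, then $[-v(p),v(p)]\subseteq p\Gamma$, where the interval is all of $\Gamma$ when $p=0$ in $K$.
\end{enumerate}
\end{fact}

\begin{remark}\label{R:finite-residue}
If $\Oo$ is dp-minimal with finite residue field, then $\Oo/m\Oo$ is finite for every $m\geq1$. It follows that $I/mI$ is finite for every ideal $I$, since its finitely generated submodules are cyclic over $\Oo/m\Oo$.
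\end{remark}

\section{Constructing dp-minimal rings}\label{S:construct}
The following construction covers both (I) and (II). It extends \cite[Proposition~3.2]{dEHJ}, and dp-minimality is checked in the same way.

\begin{definition}
Let $\Oo$ be a dp-minimal valuation ring, let $I'\subseteq I$ be ideals of $\Oo$, and let $B$ be a finite ring. Let $S$ be a subring of $\Oo\times B$ containing $I\times0$ with finite index, and let $J$ be an ideal of $S$ containing $I'\times 0$ with finite index. A ring isomorphic to such an $S/J$ is called \emph{standard}.
\end{definition}

\begin{proposition}\label{P:standard}
Standard rings have dp-rank at most $1$.
\end{proposition}
\begin{proof}
The ideals $I,I'$ are definable in $\Oo^{Sh}$. So are $S$ and $J$, being finite unions of cosets. Thus $S/J$ is a definable image of a subset of finitely many copies of $\Oo$.
\end{proof}

\begin{proposition}\label{P:construct}
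Let $V$ be elementarily equivalent to a quotient of a dp-minimal valuation ring. If $R$ and $V$ are related as in \textup{(I)} or \textup{(II)}, then $R$ is elementarily equivalent to a standard ring.
\end{proposition}
\begin{proof}
Conditions (I) and (II) pass to ultrapowers. By the Keisler--Shelah theorem, we may therefore assume that $V=\Oo/J_0$ with $\Oo$ a dp-minimal valuation ring. In case (I), let $S$ be the preimage of $R$ in $\Oo\times B$ and let $J=J_0\times0$.

In case (II), $\Oo$ has finite residue field and hence characteristic $0$. Let $S=\Oo\times_V R$. The projection $S\to R$ is onto, and its kernel $J$ is a copy of $J_0$. The projection $S\to\Oo$ has finite kernel $Z$ and finite cokernel; choose $m\geq1$ killing both. If $ms\in Z$, then $s\in Z$ because $\Oo$ is torsion-free. Hence $mS\cap Z=0$. The image of $mS$ in $\Oo$ contains $m^2\Oo$, so $B=S/mS$ is finite by Remark~\ref{R:finite-residue}. Thus $S$ embeds in $\Oo\times B$. Under this embedding $S\supseteq m^2\Oo\times0$ and $J\supseteq mJ_0\times0$, and both indices are finite by the same remark.
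\end{proof}

\section{Tools}\label{S:tools}
Definable objects in this section live in an NIP structure, which need not be a pure ring.

\subsection{Relative indices}
For definable subgroups $A,B$ of an abelian group $G$ of dp-rank at most $1$, put
\[
[A:B]=\frac{|A/(A\cap B)|}{|B/(A\cap B)|}\in[0,\infty].
\]
By Fact~\ref{F:groups}(1), the numerator or the denominator is finite, so this makes sense.

\begin{lemma}\label{L:index}
On any definable family of subgroups of $G$, the relation $[A:B]\leq1$ is a definable total preorder. There is an integer $n$, depending on the family, such that $[A:B]\leq1$ implies $|A/(A\cap B)|\leq n$.
\end{lemma}
\begin{proof}
Fact~\ref{F:groups}(1) holds in all elementary extensions. By compactness, the smaller of $|A/(A\cap B)|$ and $|B/(A\cap B)|$ is bounded by some $n$. This gives the second assertion, and also definability. Totality is clear. If $[A:B]\leq1$ and $[B:C]\leq1$, then $A\lesssim B\lesssim C$. Either $[A:C]=0$, or the three groups are commensurable and $[A:C]=[A:B][B:C]\leq1$.
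\end{proof}

\subsection{Subrings of chain rings}

\begin{proposition}\label{P:subring}
Let $U$ be a non-zero definable chain ring of dp-rank at most $1$, and let $A$ be a definable subring. There is a definable ideal $I$ of finite index in $A$ such that
\[
V=\{x\in U: xI\subseteq I\}
\]
is a chain ring containing $A$. Moreover, $I=\{a\in A: Va\subseteq A\}$.
\end{proposition}
\begin{proof}
Let $\Sigma=\{u\in U^\times:[uA:A]\leq1\}$. Multiplication by a unit preserves relative indices. By Lemma~\ref{L:index}, $\Sigma$ is therefore a multiplicative monoid which contains $u$ or $u^{-1}$ for every unit $u$. The same lemma bounds the index of $A\cap u^{-1}A$ in $A$, uniformly for $u\in\Sigma$. By Baldwin--Saxl,
\[
I=\bigcap_{u\in\Sigma}u^{-1}A
\]
is definable and has finite index in $A$. It is closed under multiplication by $A$ and by $\Sigma$, so the ring $V$ contains $A\cup\Sigma$. As $\Sigma\subseteq V$ and $VI\subseteq I\subseteq A$, we get $I=\{a\in A:Va\subseteq A\}$.

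The ring $V$ is local by Fact~\ref{F:local}. Suppose that a non-unit $x$ of $U$ lies outside $V$. Then $1+x\notin V$, so $u=(1+x)^{-1}$ is a non-unit of $V$. Hence $1-u=xu$ is a unit, which is absurd. It follows that every element of $U\setminus V$ is a unit with inverse in $V$. Given $y,z\in V$, we have (say) $y=xz$ with $x\in U$, and so one of $y,z$ divides the other in $V$.
\end{proof}

\begin{remark}\label{R:domains}
If $R$ is a dp-minimal domain, then the definable field $\Frac(R)$ has dp-rank $1$ \cite[Fact~4.2]{dEHJ}. Taking $U=\Frac(R)$ and $A=R$ gives a definable valuation ring $V\supseteq R$ and a definable ideal of $V$ which has finite index in $R$. This is the hard direction of the main theorem of \cite{dEHJ}.
\end{remark}

\subsection{Connectedness of modules}
The next lemma is a standard observation; compare \cite[Fact~4.5]{dEHJ}.

\begin{lemma}\label{L:connected}
Let $V$ be a definable local ring with infinite residue field. A definable $V$-module $M$ has no proper definable subgroup of finite index.
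\end{lemma}
\begin{proof}
Let $H$ be a definable subgroup of finite index. By Baldwin--Saxl, $H'=\bigcap_{u\in V^\times}uH$ has finite index. It is a submodule, because the units generate $V$ additively. Every non-zero $V$-module has the residue field as a subquotient, so $M/H'=0$.
\end{proof}

\subsection{Dividing by a zero divisor}
If $b$ is a non-zero-divisor in an ideal $E$ and $E^2=bE$, then $b^{-1}E$ is a ring, the blow-up of $E$ (cf.\ \cite{Lipman}). We need a version of this for arbitrary $b$. Call $(E,b)$ \emph{admissible} if $E$ is an ideal of $R$, $b\in E$, and $bE^2=b^2E$.

\begin{lemma}\label{L:blowup}
Let $(E,b)$ be admissible and let $F=\{x\in E:b^3xE=0\}$, so that
\[
E\cap\Ann(b^3)\subseteq F\subseteq\Ann(b^4).
\]
\begin{enumerate}
\item The group $E/F$ is a ring $\Bl(E,b)$, with identity $\bar b$, under the rule
\[
\bar x\star\bar y=\bar w\quad\text{whenever } x,y,w\in E\text{ and } bxy=b^2w.
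\]
\item The map $\rho:R\to\Bl(E,b)$ given by $\rho(r)=\overline{rb}$ is a ring homomorphism. It satisfies $\rho(r)\star\bar x=\overline{rx}$ and $b^5\ker\rho=0$.
\item If $E'/F$ is a subring containing $\rho(R)$, then $(E',b)$ is admissible and $\Bl(E',b)$ is a quotient of $E'/F$ as an $R$-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $x,y\in E$, a suitable $w$ exists, and it is unique modulo $E\cap\Ann(b^2)\subseteq F$. This defines a symmetric biadditive map $E\times E\to E/F$. If $x\in F$, then $b^3wE=b^2xyE\subseteq b^3xE=0$, so the map descends to $E/F$. Each of the two bracketings of $\bar x\star\bar y\star\bar z$ has a representative $u$ with $b^3u=bxyz$, so they agree. The remaining assertions of (1) and (2) are immediate from the rule and from $b^4F=0$.

In (3), $E'$ is an ideal containing $b$, by (2). If $x,y\in E'$ and $bxy=b^2w$ with $w\in E$, then $w\in E'$. So $(E',b)$ is admissible. Finally $b^3FE'=0$, which gives the quotient map.
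\end{proof}

\section{Dp-minimal chain rings}\label{S:chain}
In this section $V$ is a non-zero chain ring, $N$ is its nilradical, and $W=V/N$. The ideal $N$ is prime, so $W$ is a valuation ring. Any $s\notin N$ divides every element of $N$, and therefore $N=sN$. Note that $V$ has characteristic $0$ if and only if $W$ does.

\begin{theorem}\label{T:chain}
For an infinite $\aleph_1$-saturated chain ring $V$, the following are equivalent.
\begin{enumerate}
\item $V$ is dp-minimal.
\item $W$ is dp-minimal, and $N=N^2$ if $W$ has positive characteristic.
\item $V$ is elementarily equivalent to a quotient of a dp-minimal valuation ring.
\end{enumerate}
Consequently, \textup{(1)} and \textup{(3)} are equivalent for every infinite chain ring.
\end{theorem}

Most of the work lies in finding any valuation ring that covers $V$. The theorem is proved at the end of the section.

\subsection{Covers in characteristic zero}
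Nothing in this subsection uses dp-minimality. We need two results from algebraic geometry.

\begin{fact}[Principalization \cite{Hironaka}]\label{F:hironaka}
A non-zero ideal sheaf on a smooth integral variety over $\Qq$ becomes invertible after finitely many blow-ups in smooth nowhere dense centers.
\end{fact}

\begin{fact}[{\cite[Theorem~6.5.8(ii)]{GR}}]\label{F:GR}
If $W\subseteq W'$ is an extension of valuation rings and $\Frac(W)$ is perfect, then the cotangent complex satisfies $H_j(\Ll_{W'/W})=0$ for $j>0$.
\end{fact}

\begin{lemma}\label{L:Q-cover}
A countable chain ring $V\supseteq\Qq$ is a quotient of a valuation ring.
\end{lemma}
\begin{proof}
We first note that a morphism from $\Spec V$ to a smooth variety lifts along any blow-up in a smooth center (cf.\ \cite{Kelly}). As $V$ is local, we may work in an affine neighborhood of the image of the closed point. There the center is empty or is cut out by a regular sequence $x_1,\dots,x_r$. In the second case the blow-up is given by the equations $x_iT_j=x_jT_i$ in projective coordinates $T_1,\dots,T_r$. Since $V$ is a chain ring, the images of the $x_i$ can be written as $dt_i$ with some $t_i$ equal to $1$. Then $(t_1:\dots:t_r)$ defines a lift.

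Now let $A$ be a smooth finitely generated $\Qq$-domain, let $\phi:A\to V$ be a homomorphism, and let $f,g\in A$ be non-zero. Principalize the ideal $(f,g)$ and lift $\phi$ through the blow-ups. The image of the closed point has an affine neighborhood $\Spec A'$ on which $f$ or $g$ generates $(f,g)$. So $\phi$ extends to a smooth finitely generated domain $A'\supseteq A$ in which one of $f,g$ divides the other. We can also extend $\phi$ to $A[X]$, sending $X$ to any given element of $V$.

Starting from $\Qq$, perform these two operations $\omega$ times, so as to handle every element of $V$ and every pair $f,g$ that appears. The union is a valuation ring mapping onto $V$.
\end{proof}

\begin{proposition}\label{P:cover-0}
Every chain ring of characteristic $0$ is elementarily equivalent to a quotient of a valuation ring.
\end{proposition}
\begin{proof}
We may assume that $V$ is countable. Let $T\subseteq N$ be the kernel of $V\to V_N$. From $N=sN$ for $s\notin N$ we get $NT=0$ and $T=sT$. So $T$ has square zero and is a divisible $W$-module.

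The localization $V_N$ contains $\Qq$. By Lemma~\ref{L:Q-cover}, some valuation ring $\widetilde\Oo$ maps onto it. If $T=N$, then $V_N$ is a field and we take $\widetilde\Oo=V_N$. The subring $V/T$ contains the maximal ideal of $V_N$, so it is the full preimage of $W\subseteq\Frac(W)$. Its preimage $\Oo\subseteq\widetilde\Oo$ is therefore a valuation ring. We have a surjection $\psi:\Oo\to V/T$, and $\Oo/\nn=W$, where $\nn$ is the maximal ideal of $\widetilde\Oo$. We will lift $\psi$ to $V$ in an elementary extension.

Let $\cM_0=(V,N,T,\Oo,\nn,\psi)$. Take an elementary chain $\cM_0\prec\cM_1\prec\cdots$ in which $\cM_{i+1}$ is $|\cM_i|^+$-saturated. Subscripts denote interpretations in $\cM_i$; thus $N_i$ is a prime ideal, though it need not be the nilradical. Put also $\Oo_{-1}=W_{-1}=\Oo\cap\Qq$ and $\nn_{-1}=0$.

\begin{claim}\label{Cl:vanishing}
$H_1(\Ll_{\Oo_i/\Oo_{i-1}}\otimes^{\mathbf L}_{\Oo_i}W_i)=0$ for all $i\geq0$.
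\end{claim}
\begin{claimproof}
Write $\Oo,\nn,W$ for the objects at stage $i-1$, and $\Oo',\nn',W'$ for those at stage $i$. Abbreviate $H_j(\Ll_{B/A}\otimes_B^{\mathbf L}W')$ to $H_j(B/A)$. We use the basic properties of the cotangent complex from \cite{Illusie}.

The ideal $\nn'$ is a directed union of principal ideals in a domain. Hence $H_2(W'/\Oo')=0$, while $H_1(W'/\Oo')=\nn'/\nn'^2$. Also $H_1(W'/W)=0$ by Fact~\ref{F:GR}. The transitivity sequences of $\Oo\to\Oo'\to W'$ and $\Oo\to W\to W'$ thus give exact sequences
\begin{gather*}
0\to H_1(\Oo'/\Oo)\to H_1(W'/\Oo)\to\nn'/\nn'^2,\\
(\nn/\nn^2)\otimes_WW'\to H_1(W'/\Oo)\to0.
\end{gather*}
It suffices to show that the natural map $(\nn/\nn^2)\otimes_WW'\to\nn'/\nn'^2$ is injective. We may assume that there is some $x\in\nn\setminus\nn^2$, so $i\geq1$. As $\nn$ is the maximal ideal of the valuation ring $\Oo_\nn$, the element $x$ is a basis of $\nn/\nn^2$ over $\Frac(W)$. In a valuation ring, every element of $\nn^2$ is a product of two elements of $\nn$. So $x\notin\nn'^2$ by elementarity, and $x$ is a basis of $\nn'/\nn'^2$ over $\Frac(W')$. Our map is then the inclusion $\Frac(W)\otimes_WW'\subseteq\Frac(W')$.
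\end{claimproof}

We construct compatible homomorphisms $\phi_i:\Oo_i\to V_{i+1}$ which agree with $\psi$ modulo $T_{i+1}$. The ring $\Oo_{-1}$ is $\Qq$ or $\Zz_{(p)}$, according to the residue characteristic of $V$, so there is a unique $\phi_{-1}$. Given $\phi_{i-1}$, the obstruction to finding $\phi_i$ lies in
\[
\Ext^1_{\Oo_i}(\Ll_{\Oo_i/\Oo_{i-1}},T_{i+1}).
\]
Now $T_{i+1}$ is an injective $W_i$-module, by Baer's criterion. Indeed, let $h:\mathfrak a\to T_{i+1}$ be a linear map on an ideal of $W_i$. The equations $ay=h(a)$, for $a\in\mathfrak a$, are finitely satisfiable in $T_{i+1}$, because this module is divisible and finitely generated ideals are principal. By saturation they have a common solution. The obstruction group is therefore
\[
\Hom_{W_i}\bigl(H_1(\Ll_{\Oo_i/\Oo_{i-1}}\otimes^{\mathbf L}_{\Oo_i}W_i),\,T_{i+1}\bigr),
\]
which is zero by Claim~\ref{Cl:vanishing}.

Take the union of the chain, expand it by $\phi=\bigcup_i\phi_i$, and pass to a countable elementary substructure. Dropping subscripts, we now have $\phi:\Oo\to V$ with $V=\phi(\Oo)+T$. There are two cases.
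\begin{description}
\item[Case 1: $T\neq N$.] Choose $x\in\phi(\Oo)$ lying in $N\setminus T$. Since $V$ is a chain ring and $xT=0$, we have $T\subseteq xV=x\phi(\Oo)\subseteq\phi(\Oo)$. So $\phi$ is onto.
\item[Case 2: $T=N$.] Here $\Oo=W$ and $V=W\oplus T$, and we may assume $T\neq0$. The submodules of $T$ form a chain. By countability, $T=\bigcup_iWt_i$ with $t_0\neq0$ and $t_i=s_it_{i+1}$ for some $s_i\in W$. This gives a linear surjection $h:L\to T$, where
\[
L=\bigcup_i(s_0\cdots s_{i-1})^{-1}W\subseteq\Frac(W).
\]
For non-zero $s\in W$, divisibility gives $L=sL+\ker h$. The two summands are comparable and $\ker h\neq L$, so $L=sL$. Thus $L=\Frac(W)$. Now $\sum_ia_iX^i\mapsto a_0+h(a_1)$ maps the valuation ring $W+XL[[X]]$ onto $V$. \qedhere
\end{description}
\end{proof}

\subsection{Covers in positive characteristic}
The proof below follows the usual tilting and untilting of perfectoid valuation rings. For chain $\Ff_p$-algebras with surjective Frobenius, compare \cite[Proposition~5.4]{Kelly}.

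\begin{proposition}\label{P:cover-p}
Suppose that $V$ is $\aleph_1$-saturated, $W$ is perfect of characteristic $p$, and $N=N^2$. Then $V$ is a quotient of a valuation ring.
\end{proposition}
\begin{proof}
We may assume $N\neq0$. We first show that the Frobenius of $V/pV$ is onto, that is, that the subring $A=\{y^p+pz:y,z\in V\}$ is all of $V$. For every $x\in V$ there is a $y$ with $x-y^p$ nilpotent. By saturation, we can achieve $(x-y^p)^m=0$ with $m$ independent of $x$. Since $N^{pm}=N\neq0$ and $V$ is a chain ring, there is $c\in N$ with $c^{pm}\neq0$. Then $x-y^p$ does not divide $c^p$, so it lies in $c^pV$. Hence $V=A+c^pV$. As $c^p$ is a nilpotent element of $A$, iterating gives $V=A$.

Let $\Lambda$ be the ring of sequences $(x_n)_{n\geq0}$ in $V/pV$ with $x_{n+1}^p=x_n$. It is perfect, and $(x_n)\mapsto x_0$ maps it onto $V/pV$. Given $x,y\in\Lambda$, we may assume that $x_n\mid y_n$ for infinitely many $n$. The conditions $y_n=x_nz_n$ and $z_{n+1}^p=z_n$ are then finitely satisfiable, so $x\mid y$ by saturation. Thus $\Lambda$ is a reduced chain ring, hence a valuation ring.

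The ring of Witt vectors $\Ww(\Lambda)$ is local and $p$-torsion-free. Since $p$ is nilpotent in $V$, Fontaine's map $\theta:\Ww(\Lambda)\to V$ is defined \cite[Section~3.1]{BMS}. It lifts $\Lambda\to V/pV$, so it is onto. As $p\in N=N^2$, there are non-units $\alpha,\beta\in\Ww(\Lambda)$ with $\xi:=p-\alpha\beta\in\ker\theta$. Write $\alpha=[\bar\alpha]+p\alpha'$ and $\beta=[\bar\beta]+p\beta'$, with brackets denoting Teichm\"uller representatives. Then
\[
\xi=pu-[\varpi],\qquad\text{where }\varpi=\bar\alpha\bar\beta\text{ and }u=1-\alpha'[\bar\beta]-\alpha\beta'\text{ is a unit}.
\]
If $\varpi=0$, then $pV=0$ and $V$ is a quotient of $\Lambda$. Assume $\varpi\neq0$, and let $C=\Ww(\Lambda)/(\xi)$. This is a local ring with $pC=[\varpi]C$. If $py=\xi z$ in $\Ww(\Lambda)$, then reducing modulo $p$ shows that $p\mid z$, and so $\xi\mid y$. Hence $C$ is $p$-torsion-free, and $p^k\notin p^{k+1}C$ for all $k$.

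Let $x\in C\setminus pC$, and write $x=[\lambda]+py$. Then $\varpi\nmid\lambda$, so $\varpi=\lambda\mu$ for a non-unit $\mu$. It follows that $x$ is a unit multiple of $[\lambda]$, and that $x$ divides $p$. Consequently every non-zero element of $\Oo=C/\bigcap_kp^kC$ is a unit multiple of a Teichm\"uller representative, and divides a power of $p$. The first property makes $\Oo$ a chain ring. The second makes it a domain, since no power of $p$ vanishes in $\Oo$. Finally, $\theta$ factors through $\Oo$.
\end{proof}

\subsection{Making the cover dp-minimal}
The next lemma adapts a familiar property of saturated valued fields (see \cite{AK}).

\begin{lemma}\label{L:spherical}
Suppose that $V$ is $\aleph_1$-saturated, $N\neq0$, and $V$ is a quotient of a valuation ring. Then we can write $V=\Oo/J$ for a valuation ring $\Oo$ whose localization at $\nn=\sqrt J$ is spherically complete with value group $\Zz$ or $\Rr$. If $N=N^2$, the value group is $\Rr$.
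\end{lemma}
\begin{proof}
Write $V=\Oo/J$ and take $t\in\nn\setminus J$. Then $t^m\Oo\subseteq J\subseteq t\Oo$ for some $m$. After dividing by the prime ideal $\bigcap_kt^k\Oo$, we may assume that $\Oo_\nn$ has rank one. After taking the $t$-adic completion, we may assume that it is complete. Neither step changes $\Oo/t^m\Oo$. Let $w$ be the real-valued valuation of $\Oo_\nn$. If $w$ is discrete, then it is spherically complete. In that case $N$ is a nilpotent ideal, so $N\neq N^2$.

Suppose that the value group is dense. If $0<w(d)<w(t)$, then $d\in\Oo$ and $J\subseteq d\Oo$, so divisibility by $d$ can be tested in $V$. Fix a real number $r$ with $0<r<w(t)$. Choose $c_i,d_i$ with values in $(0,w(t))$, such that $w(c_i)$ increases strictly to $r$ and $w(d_i)$ decreases strictly to $r$. By saturation there is $y\in\Oo$ with $c_i\mid y$ and $d_i\nmid y$ for all $i$. Then $w(y)=r$. Hence the value group is $\Rr$.

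Now consider nested balls $\{y:w(y-a_i)\geq r_i\}$ with $r_0<r_1<\cdots$. If $r_i\to\infty$, they have a common point by completeness. Otherwise, after discarding finitely many and making an affine change of variable, we have $0<r_i<w(t)$ and $a_i\in\nn$ for all $i$. Take $d_i$ with $w(d_i)=r_i$. Any finitely many of the conditions $d_i\mid y-a_{i+1}$ are satisfied by $y=a_k$ for large $k$. By saturation they have a common solution, and it lies in all the balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chain}]
The implication (3)$\Rightarrow$(1) is a case of Proposition~\ref{P:standard}.

(1)$\Rightarrow$(2). The ideals $N$ and $N^2$ are definable in $V^{Sh}$, so $W$ and $V/N^2$ have dp-rank at most $1$ there. Suppose that $W$ is finite. Then $N$ is the maximal ideal, so it is definable, and saturation gives $m$ with $x^m=0$ for all $x\in N$. In a chain ring this implies $N^m=0$. Each $N^i/N^{i+1}$ has dimension at most $1$ over $W$, so $V$ is finite, a contradiction. Thus $W$ is dp-minimal.

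Suppose that $p\in N$ and $N\neq N^2$. The $W$-module $N/N^2$ is non-zero and divisible, hence faithful, hence infinite. Since $p\in N$, the map
\[
W\times N/N^2\to V/N^2,\qquad(x+N,\,z+N^2)\mapsto x^p+z+N^2
\]
is well defined. It is injective and definable in $V^{Sh}$, contradicting the bound on dp-rank.

(2)$\Rightarrow$(3). We may assume $N\neq0$. We first arrange that $V$ is a quotient of a valuation ring. If $W$ has characteristic $p$, then it is perfect, as otherwise $(x,y)\mapsto x^p+ay^p$ would be injective for some $a$. So Proposition~\ref{P:cover-p} applies. In characteristic $0$, Proposition~\ref{P:cover-0} and an ultrapower give an $\aleph_1$-saturated $V'\equiv V$ which is a quotient of a valuation ring. Let $N'$ be its nilradical. The finite partial elementary maps between $V$ and $V'$ form a back-and-forth system preserving nilpotence, so $(V,N)\equiv(V',N')$. We may therefore replace $V$ by $V'$.

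Write $V=\Oo/J$ as in Lemma~\ref{L:spherical}. The valuation of $\Oo$ is the composite of the valuations of $\Oo_\nn$ and $W$. We check the conditions of Fact~\ref{F:val}, knowing that they hold for $W$.

The rings $\Oo$ and $W$ have the same residue field. The value group $\Delta$ of $W$ is a convex subgroup of the value group $\Gamma$ of $\Oo$, with quotient $\Zz$ or $\Rr$. This gives the first condition. Spherically complete valuations are henselian and defectless, and both properties pass to composites (see \cite[Corollary~4.1.4]{EP} and \cite[Lemma~2.9]{AJ}). This gives the second. If $W$ has characteristic $0$, then $v(p)\in\Delta$ for every prime $p$, and the third condition is inherited from $W$. If $W$ has characteristic $p$, then its residue field is infinite and $\Delta=p\Delta$. Also $\Gamma/\Delta=\Rr$, because $N=N^2$. So $\Gamma=p\Gamma$, and the third condition holds again.
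\end{proof}

\section{Proof of the main theorem}\label{S:main}
\subsection{Divisibility up to finite index}
In this subsection and the next, $R$ is a sufficiently saturated dp-minimal ring and $P=R^0$. Write $x\preceq y$ if $xR\lesssim yR$. This is a total preorder on $R$, and $x\preceq y$ implies $cx\preceq cy$.

\begin{lemma}\label{L:preorder}
Let $b,c,x,y\in R$.
\begin{enumerate}
\item If $x\preceq y$, then $xP\subseteq yP$.
\item If $cx\preceq cy$, then either $x\preceq y$ or $cxP=cyP=0$.
\item The set $\{z\in R:z\preceq b\}$ is an externally definable ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H$ be a definable subgroup of finite index in $R$. Then $xR\lesssim yH$, so the group $\{r:xr\in yH\}$ has finite index and contains $P$. Thus $xP\subseteq\bigcap_HyH$, and this intersection is $yP$ by saturation.

(2) The hypothesis gives $xR\lesssim yR+\Ann(c)$. By Fact~\ref{F:groups}(1), $xR\lesssim yR$ or $xR\lesssim\Ann(c)$. So if $x\not\preceq y$, then $cy\preceq cx\preceq0$, and (1) applies.

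(3) The set is clearly an ideal. It is an initial segment for the relation $[zR:z'R]\leq1$, which is a definable total preorder by Lemma~\ref{L:index}.
\end{proof}

\subsection{A definable chain ring}
For an ideal $Q$ and an element $b$, put
\[
E(Q,b)=\{x\in R:b^4xQ\subseteq b^5Q\}.
\]
Say that $Q$ is \emph{adapted} to $b$ if the pair $(E(Q,b),b)$ is admissible, the ring $\Bl(E(Q,b),b)$ is a chain ring, and the image of $Q$ in this ring is an ideal. For a fixed definable $Q$, this is a first-order condition on $b$.

\begin{proposition}\label{P:adapted}
If $b\in P$ and $b^7\neq0$, then some definable ideal of finite index is adapted to $b$.
\end{proposition}
\begin{proof}
Note that $b^jP\neq0$ for $j\leq6$. Let $E=\{x\in R:x\preceq b\}$.

\begin{claim}
The pair $(E,b)$ is admissible, and $U=\Bl(E,b)$ is a chain ring.
\end{claim}
\begin{claimproof}
Let $x,y\in E$. By Lemma~\ref{L:preorder}(1), $bxy\in xyP\subseteq b^2P$, say $bxy=b^2w$. Then $b^2w\preceq b^3$. As $b^3P\neq0$, Lemma~\ref{L:preorder}(2) gives $w\preceq b$. This proves admissibility.

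Suppose in addition that $x\preceq y$. Then $xb\in xP\subseteq yP$, say $xb=yz$, and $yz\preceq yb$. By Lemma~\ref{L:preorder}(2), either $z\in E$ or $xbP=0$. In the first case $byz=b^2x$, so $\bar x=\bar y\star\bar z$. In the second case $b^2x=0$, so $\bar x=0$. Either way $\bar y$ divides $\bar x$.
\end{claimproof}

Write $U=E/F$ and $\rho:R\to U$ as in Lemma~\ref{L:blowup}. The ring $U$ is non-zero, because $b^5\neq0$. By Lemma~\ref{L:preorder}(3), it is definable in $R^{Sh}$, where it has dp-rank at most $1$. Apply Proposition~\ref{P:subring} in $R^{Sh}$ to $A=\rho(R)$. We get an ideal $I$ of finite index in $A$ whose ring of multipliers $E'/F$ is a chain ring containing $A$. Let $Q=\rho^{-1}(I)$. Then $I=(bQ+F)/F$, and so
\begin{equation}\label{E:multipliers}
E'=\{x\in E:xQ\subseteq bQ+F\}.
\end{equation}

\begin{claim}
The ideal $Q$ is definable in $R$. In particular, $P\subseteq Q$.
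\end{claim}
\begin{claimproof}
By the last assertion of Proposition~\ref{P:subring}, $Q$ is the intersection of the groups $\{r:rx\in bR+F\}$ for $x\in E'$. Since $Q$ has finite index, finitely many of these groups suffice. Each contains the definable group $\{r:rx\in bR\}$, which has finite index because $x\preceq b$. So $Q$ is a finite union of cosets of a definable group.
\end{claimproof}

\begin{claim}
$E'=E(Q,b)$.
\end{claim}
\begin{claimproof}
Let $z\in\Ann(b^4)$. If $b^2\preceq z$, then $b^6P\subseteq b^4zP=0$, which is false. So $z\preceq b^2$, and $zb=b^2w$ for some $w\in P$. Then $z-bw\in E\cap\Ann(b)\subseteq F$, and hence $z\in bQ+F$. As $F\subseteq\Ann(b^4)$, we conclude that
\[
bQ+F=bQ+\Ann(b^4).
\]
Now \eqref{E:multipliers} says that $E'=E\cap E(Q,b)$. Finally, if $x\in E(Q,b)$, then $b^4x\preceq b^5$, since $Q$ has finite index. As $b^5P\neq0$, Lemma~\ref{L:preorder}(2) gives $x\in E$.
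\end{claimproof}

By Lemma~\ref{L:blowup}(3), the pair $(E',b)$ is admissible and $\Bl(E',b)$ is a quotient of the chain ring $E'/F$. The image of $Q$ in it is the image of the ideal $I$. So $Q$ is adapted to $b$.
\end{proof}

\subsection{The structure theorem and the classification}
We now drop the saturation assumption.

\begin{theorem}\label{T:structure}
Let $R$ be a dp-minimal ring, possibly with extra structure. There is a definable ideal $Q_0$ of finite index such that, for every $b\in Q_0$, there are a definable chain ring $V$ of dp-rank at most $1$, a definable ideal $I\subseteq V$, and a definable homomorphism $\rho:R\to V$ with
\[
b^7\ker\rho=0,\qquad I\subseteq\rho(R),\qquad\rho(R)/I\text{ finite}.
\]
\end{theorem}
\begin{proof}
For each definable ideal $Q$ of finite index, let $\chi_Q(y)$ be the formula saying that $y^7=0$ or $Q$ is adapted to $y$. Let $R^*\succ R$ be sufficiently saturated. Its definable ideals of finite index are all defined over $R$. By Proposition~\ref{P:adapted}, the formulas $\chi_Q$ cover $(R^*)^0$. By compactness, finitely many of them cover some definable ideal $Q_0$ of finite index, in $R^*$ and hence in $R$.

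Let $b\in Q_0$. If $b^7=0$, take $V=0$. Otherwise choose $Q$ adapted to $b$, and take $V=\Bl(E(Q,b),b)$ and $I=\rho(Q)$. The ring $V$ is a definable image of a subset of $R$, and Lemma~\ref{L:blowup}(2) controls the kernel.
\end{proof}

If $R$ is a domain and $b\neq0$, then $V$ is the subring $b^{-1}E(Q,b)$ of $\Frac(R)$, and $\rho$ is the inclusion.

\begin{corollary}\label{C:quotient}
For $b\in Q_0$, the ring $R/\Ann(b^7)$ is finite or elementarily equivalent to a quotient of a dp-minimal domain.
\end{corollary}
\begin{proof}
This ring is a quotient of $\rho(R)$, so we may assume that $\rho(R)$ is infinite. By Theorem~\ref{T:chain}, after taking an ultrapower we have $V=\Oo/J$ with $\Oo$ a dp-minimal valuation ring. The preimage of $\rho(R)$ in $\Oo$ is an infinite standard ring, hence a dp-minimal domain.
\end{proof}

\begin{lemma}\label{L:finite-kernel}
Let $R$, $V$, $I$ and $\rho$ be as in Theorem~\ref{T:structure}, and suppose that $Z=\ker\rho$ is finite. Then $V$ is dp-minimal. Moreover, \textup{(I)} holds if its residue field is infinite, and \textup{(II)} holds if its residue field is finite.
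\end{lemma}
\begin{proof}
The ring $V$ is infinite, hence dp-minimal. Suppose that its residue field is finite, and let $m=|\rho(R)/I|$. Then $m\cdot1\in I$, so $mV\subseteq I\subseteq\rho(R)$. By Theorem~\ref{T:chain} and Remark~\ref{R:finite-residue}, $V/mV$ is finite. This gives (II).

Suppose that the residue field is infinite, and let $M=\rho^{-1}(I)$. We show that the exact sequence of $R$-modules
\[
0\to Z\to M\to I\to0
\]
is pure. Let $\Theta$ be a $k\times l$ matrix over $R$. The set $Y=\{y\in I^l:\rho(\Theta)y=0\}$ is a definable $V$-module. Lifting $y$ to $M^l$ and applying $\Theta$ gives a definable homomorphism from $Y$ to the finite group $Z^k/\Theta Z^l$. By Lemma~\ref{L:connected} it is zero. In other words $\Theta M^l\cap Z^k=\Theta Z^l$, which is purity.

Finite modules are pure-injective \cite{Prest}, so $M=Z\oplus Q$ for some ideal $Q$ of $R$. The ring $B=R/Q$ is finite. The map $R\to V\times B$ is injective and sends $Q$ onto $I\times0$. This gives (I).
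\end{proof}

\begin{theorem}\label{T:main}
For an infinite non-degenerate ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is dp-minimal.
\item \textup{(I)} or \textup{(II)} holds for some dp-minimal chain ring $V$.
\item $R$ is elementarily equivalent to a standard ring.
\end{enumerate}
In \textup{(2)}, one can take $V$, $I$ and the map $R\to V$ to be definable in $R$.
\end{theorem}
\begin{proof}
Assume (1), and let $Q_0$ be as in Theorem~\ref{T:structure}. By non-degeneracy, some $b\in Q_0$ has finite annihilator. Then $\Ann(b^7)$ is finite, so Lemma~\ref{L:finite-kernel} gives (2) with definable data. The implication (2)$\Rightarrow$(3) follows from Theorem~\ref{T:chain} and Proposition~\ref{P:construct}, and (3)$\Rightarrow$(1) is Proposition~\ref{P:standard}.
\end{proof}

A local ring with infinite residue field has no non-zero finite quotients. For such a ring, (2) says that $R\cong V$. So it is dp-minimal exactly when it is elementarily equivalent to a quotient of a dp-minimal valuation ring.

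\section{Remarks on degenerate rings}\label{S:degenerate}
We now show that Theorem~\ref{T:main} fails without non-degeneracy. The analysis of a short exact sequence in the next proof is in the spirit of \cite{CS}.

\begin{proposition}\label{P:wild}
Let $\cG=(G,+,*,f_1,\dots,f_m)$ be an infinite $\Ff_p$-vector space with a symmetric bilinear map $*:G\times G\to G$ and linear maps $f_i:G\to G$. There is a local ring $(R_\cG,\mm)$ of characteristic $p$, with $\mm^3=0$, in which a copy of $\cG$ is definable on an ideal. This ring is dp-minimal if and only if $\cG$ is.
\end{proposition}
\begin{proof}
Adding two operators, we may assume that $f_1=f_2=\id$. Let
\[
A=\Ff_p[e_1,\dots,e_m]/(e_i^3,\ e_ie_j\text{ for }i\neq j),\qquad M=G\oplus G.
\]
Let $R_\cG=A\oplus M$, with multiplication extending that of $A$ by
\[
e_i\cdot(x,y)=(0,f_i(x)),\qquad(x,y)\cdot(x',y')=(0,x*x').
\]
Any product of three elements of $\mm=(e_1,\dots,e_m)A\oplus M$ vanishes, however it is bracketed. So $R_\cG$ is a local ring.

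Identify $G$ with the definable ideal $0\oplus G=e_1\mm\cap e_2\mm$. The definable group
\[
X=\{z\in\mm:e_iz\in0\oplus G\text{ for all }i\}
\]
is spanned by $M$ and the $e_i^2$. We have $e_1X=0\oplus G$, and for $z,z'\in X$,
\[
f_i(e_1z)=e_iz,\qquad(e_1z)*(e_1z')=zz'.
\]
So $\cG$ is definable on this ideal, and it is dp-minimal if $R_\cG$ is.

Conversely, assume that $\cG$ is dp-minimal. Let $\cM$ be the structure with two sorts, $\cG$ and the pure group $M$, linked by the maps $\iota(y)=(0,y)$ and $\pi(x,y)=x$. The ring $R_\cG$ is definable in $\cM$ on finitely many copies of $M$. So it suffices to show that the sort $M$ has dp-rank $1$. As $\cM$ is definable in $\cG$, it is NIP, and the sort $G$ and the fibers of $\pi$ have dp-rank $1$. We pass to a sufficiently saturated model.

Let $D\subseteq M$ be definable, and let $H\subseteq G$ be the finite group generated by the images under $\pi$ of its parameters from $M$. For any linear $h:G\to G$ vanishing on $H$, the map $\id+\iota h\pi$ gives an automorphism fixing $G$ and these parameters. Such automorphisms act transitively on each fiber over $G\setminus H$. Hence $D$ is a finite union of pieces, definable over the same parameters, each of which is a union of fibers or a subset of one fiber.

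In an NIP theory, dp-minimality is equivalent to inp-minimality \cite[Section~1]{Simon-ord}. So if $M$ has dp-rank greater than $1$, there are uniformly definable families $(D_i)_{i<\omega}$ and $(D'_j)_{j<\omega}$ of subsets of $M$, with mutually indiscernible parameters, such that each family is $k$-inconsistent for some $k$ and every $D_i$ meets every $D'_j$. Replace $D_0$ and $D'_0$ by two pieces that meet, and the other sets by the corresponding pieces. Each family now consists of pieces of one kind.

If both consist of unions of fibers, then $\pi$ carries the pattern to $G$. If both consist of subsets of fibers, then the whole pattern lies in a single fiber. If, say, $D_0$ lies in a fiber and the $D'_j$ are unions of fibers, then $D_0\subseteq\bigcap_jD'_j$. Each case is a contradiction.
\end{proof}

\begin{corollary}\label{C:nonstandard}
There is a dp-minimal ring which is not elementarily equivalent to any standard ring. For this ring, the kernel in Theorem~\ref{T:structure} cannot be made finite.
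\end{corollary}
\begin{proof}
Let $S/J$ be an infinite standard ring of characteristic $p$, built from $\Oo$ and $I$. Then $I/pI$ is infinite, so $\Oo$ has infinite residue field by Remark~\ref{R:finite-residue}. By Lemma~\ref{L:connected} in $\Oo^{Sh}$, every definable subgroup of finite index in $S/J$ contains the image of $I\times0$. So the indices of such subgroups are bounded. This property is preserved by elementary equivalence.

Now let $\cG$ be the group $\Ff_p[t]$, with the zero bilinear map and the operator of multiplication by $t$. Its positive-primitive definable subgroups are ideals of $\Ff_p[t]$, so they are zero or of finite index. Hence $\cG$ is superstable of U-rank $1$ (see \cite{Prest}), and in particular dp-minimal. So $R_\cG$ is dp-minimal. But its definable subgroups $\{z\in X:e_1z\in0\oplus t^nG\}$ have finite indices tending to infinity.

The last assertion follows from Lemma~\ref{L:finite-kernel}, Theorem~\ref{T:chain} and Proposition~\ref{P:construct}.
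\end{proof}

Proposition~\ref{P:wild} applies to an infinite vector space over any finitely generated division ring of characteristic $p$. It also applies to the strongly minimal fusion of such a space with an algebraically closed field over their common additive group \cite{BMZ}. So a list of all degenerate dp-minimal rings would have to account for these division rings and these Hrushovski constructions.

\section{Remarks on non-commutative rings}\label{S:noncomm}
In this section rings are associative and unital. Such a ring is \emph{non-degenerate} if every two-sided ideal of finite index contains an element whose left and right annihilators are finite. Write $[a,r]=ar-ra$, and let $C(a)$ be the centralizer of $a$.

\begin{proposition}\label{P:commutative}
A non-degenerate dp-minimal ring $R$ is commutative modulo a finite two-sided ideal.
\end{proposition}
\begin{proof}
By Baldwin--Saxl, every definable subgroup of finite index contains a definable two-sided ideal of finite index, and hence an element with finite annihilators. This property passes to elementary extensions, and it is all we use. So we may assume that $R$ is sufficiently saturated. Let $P=R^0$, and let
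\[
\pp=\{a\in R:R/aR\text{ is infinite}\}.
\]
This set is type-definable, and it is a right ideal by Fact~\ref{F:groups}(1). It is also a left ideal. Indeed, if $raR$ has finite index, then so does $aR+\{x:rx=0\}$. The second summand has infinite index because $rR$ is infinite, so $aR$ has finite index. The complement of $\pp$ is closed under multiplication, so $D=R/\pp$ has no zero divisors.

We find $u\in R$ such that $[a,R]$ is finite for every $a\in C(u)$.
\begin{description}
\item[Case 1: $D$ is finite.] Then $\pp$ is definable. Choose $u\in\pp$ with finite annihilators. If $u^jR=u^{j+1}R$, then $R=uR+\{x:u^jx=0\}$, contradicting $u\in\pp$. It follows that $1,u,\dots,u^n$ are distinct modulo $u^{n+1}R$, for every $n$. If $a\in C(u)$, then these powers lie in $C(a)$. Apply Lemma~\ref{L:index} to the family of centralizers and principal right ideals. For large $n$ it gives $u^{n+1}R\lesssim C(a)$. So $u^{n+1}[a,x]=[a,u^{n+1}x]=0$ for all $x$ in a subgroup of finite index, and $[a,R]$ is finite.

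\item[Case 2: $D$ is infinite.] Some $u$ has pairwise distinct powers modulo $\pp$. Otherwise every non-zero element of $D$ is a root of unity, and $D$ is a field by Jacobson's commutativity theorem. Then $R\setminus\pp$ is type-defined by $\exists y\,(1-xy\in\pp)$, so $\pp$ is definable. By saturation $D$ has an element of infinite multiplicative order, a contradiction.

Let $A$ be the center of $C(u)$. It contains the powers of $u$, so $A\cap\pp$ has infinite index in $A$. For $r\in R$ we have $rA\lesssim A$ or $A\lesssim rA$. In either case there is $c\in A\setminus\pp$ with $rc\in A$. For $a\in C(u)$ we get $[a,r]c=[a,rc]=0$, and so $[a,r]P=0$, because $P\subseteq cR$. The definable group $\{x:[a,R]x=0\}$ thus contains $P$ and has finite index. It contains an element with finite annihilators, so $[a,R]$ is finite.
\end{description}

We now have $P\subseteq C(a)$ for all $a\in C(u)$. In particular $P\subseteq C(u)$, and therefore $P$ is commutative. By compactness, so is some definable two-sided ideal $Q$ of finite index. For $x,y\in Q$ and $r\in R$,
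\[
(rx)y=y(rx)=(yr)x=x(yr),
\]
so $xy$ is central. Applying this to both $xy$ and $(sx)y$ gives $[r,s]xy=0$ for all $r,s\in R$. Hence every commutator lies in the two-sided ideal $\{z:zQ^2=0\}$. This ideal is finite, because $Q$ contains an element with finite annihilators.
\end{proof}

\begin{theorem}\label{T:noncomm}
Theorem~\ref{T:main} holds for infinite non-degenerate associative rings. Here $V$ and $\Oo$ remain commutative, $B$ is any finite associative ring, and $J$ is a two-sided ideal.
\end{theorem}
\begin{proof}
Let $R$ be dp-minimal and non-degenerate, and let $Z_0$ be the finite ideal from Proposition~\ref{P:commutative}. The commutative ring $R/Z_0$ is dp-minimal and non-degenerate. Applying Theorem~\ref{T:structure} to it, we get a definable map $R\to V$ with finite kernel, whose image contains a definable ideal of $V$ with finite index. The proof of Lemma~\ref{L:finite-kernel} now goes through with modules over $R\otimes_\Zz R^{\mathrm{op}}$ in place of $R$-modules, since this ring acts on $I$ through $V$. It yields (I) or (II). The proofs of Propositions~\ref{P:standard} and~\ref{P:construct} do not use the commutativity of $R$ or $B$.
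\end{proof}

\end{document}
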